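\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\begin{document}

\title{Which Equilibria Does Ambiguity Make Contagious?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frick, Iijima, and Oyama (2026) prove that every secure equilibrium is contagious under small payoff ambiguity. We replace security by a condition that is necessary and sufficient in every finite game without duplicate actions. The condition is checked by linear programming. It characterizes contagion under full Bayesian updating and, equivalently, contagion under all of their updating rules. It also yields an explicit polytope of action distributions. Under full Bayesian updating, this polytope is both the set of outcomes that small ambiguity can select uniquely and the smallest closed robust set. In particular, we characterize robust equilibria.
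\end{abstract}

\section{Introduction}

An equilibrium is contagious if arbitrarily small uncertainty about payoffs can make it the only equilibrium. \citet{FIO}, henceforth FIO, study contagion among maxmin players who share a set of priors. Their Theorem~2 says that, under every updating rule in a broad class, a profile $a^*$ is contagious if it is \emph{secure}:
\[
\min_{a_{-i}}u_i(a_i^*,a_{-i})>\max_{a_i\ne a_i^*}u_i(a_i,a^*_{-i})\qquad\text{for all }i.
\]
They leave open the problem of characterizing contagion and robustness, and suggest binary-action supermodular games as a place to start.

This paper determines exactly which equilibria satisfy the conclusion of their theorem. It allows any number of players and actions and requires neither supermodularity nor genericity. The only restriction is that no player has two actions that always give her the same payoff.

\subsection{Illustrative Example}\label{sec:example}

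Two players choose between an old technology $0$ and a new technology $1$. The row player's payoffs in this symmetric game are
\[
\begin{array}{c|cc}
 & 0 & 1\\ \hline
0 & b & 0\\
1 & -c & 1-c
\end{array}
\qquad b\ge0,\quad 0<c<1.
\]
The case $b=0$ is FIO's opening example. The equilibrium $\zero$ is secure and $\one$ is not. For large $b$, the equilibrium $\zero$ is also Pareto dominant and $p$-dominant for $p$ near zero, so it is robust to probabilistic uncertainty \citep{KM}. Our results nevertheless imply that, under full Bayesian updating,
\[
\one\text{ is contagious}\iff c\le\tfrac12,\qquad\text{whatever the value of }b.
\]

To see why $b$ drops out, give a type one posterior under which her opponent surely plays $1$. She then values action $0$ at zero. She chooses $1$ if each of her posteriors puts probability above $c$ on the opponent choosing $1$. When $c\le1/2$, an email-game chain \citep{Rubinstein} can supply such beliefs. Conversely, action $0$ guarantees zero, so a type who plays $1$ must put probability at least $c$ on $1$ under \emph{every} posterior. Each prior must therefore sustain a contagion with threshold $c$ by itself, and this is impossible when $c>1/2$.

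\subsection{Overview of Results}

In a general game, ambiguity replaces the comparison between actions by a payoff threshold for each action. Maximin actions always meet their thresholds. Starting from them, we list further actions in random order. Each listed action must meet its threshold on average when the opponents play the most favorable profile available so far. We call the actions obtained in this way \emph{accessible}.

Theorem~\ref{thm:contagion} shows that a Nash equilibrium is contagious if and only if its actions are accessible. Secure equilibria belong to the special case in which nothing needs to be listed.

Theorem~\ref{thm:outcomes} concerns the polytope $\cR$ of distributions over accessible profiles under which every action meets its threshold. Each point of $\cR$ is a limit of unique equilibrium outcomes of nearby games. Conversely, under full Bayesian updating, every $\varepsilon$-elaboration has an equilibrium within $O(\varepsilon)$ of $\cR$. Section~\ref{sec:implications} deduces a characterization of robustness and gives explicit conditions for binary-action games.

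\subsection{Related Literature}

The closest work is FIO, whose model we adopt. Besides the result on security, they give a sufficient condition for robustness under full Bayesian updating, and show that all strict equilibria are contagious under maximum-likelihood updating. We borrow their device of giving all priors the same marginals, which makes the updating rule irrelevant. \citet{Ui} studies ambiguity in binary-action global games.

Robustness to probabilistic uncertainty is due to \citet{KM}, and its set-valued version to \citet{MU}. \citet{OT} characterize it in generic binary-action supermodular games. Our condition on random lists adapts the sequential obedience condition that arises there and in \citet{MOT}. In those papers, complementarities ensure that later switches do not undo the incentives for earlier ones. Our main task is to do without this property (Lemma~\ref{lem:path} and Appendix~\ref{app:unique}).

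Several tools come from elsewhere. In single-receiver persuasion, sets of posteriors can be enlarged by ambiguously permuting messages \citep{BLL,Cheng}, and we permute types for the same purpose. Non-normal types who react to the play of others are used by \citet{Takahashi} and \citet{HU} to construct examples of non-robustness. Simulating logic gates by players goes back to \citet{DGP}, and our treatment of indifferent gates follows \citet{DFHM}. Finally, we use the random sequences of \citet{Jakobsen}, which \citet{JSC} apply to the timing of extensive-form games.

\section{Setting}\label{sec:setting}

\subsection{Ambiguous Elaborations}

Fix a game $G=(A,u)$ with a finite set $I\supseteq\{1,2\}$ of players and $2\le|A_i|<\infty$. Payoffs extend linearly to $\Delta(A_{-i})$. The game has \term{no duplicate actions} if $u_i(a_i,\cdot)\ne u_i(b_i,\cdot)$ whenever $a_i\ne b_i$. Distances between distributions are in total variation.

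A type space consists of countable sets $T_i$ and a compact set $\cP\subseteq\Delta(T)$ of priors, each of which gives every type positive probability. An updating rule assigns to type $t_i$ a set $\cP_{t_i}\subseteq\Delta(T_{-i})$. Under \term{full Bayesian updating}, this set is $\{P(\cdot\mid t_i):P\in\cP\}$. Call a rule \term{admissible} if it satisfies FIO's Assumption~1. That is, $\cP_{t_i}$ is a nonempty closed subset of the full Bayesian set, and for any two priors with the same marginal on $T_i$ it contains both updates or neither. Thus, when all priors have the same marginals, every admissible rule is full Bayesian.

An elaboration adds bounded payoffs $v_i:A\times T\to\mathbb R$. Against strategies $\sigma_j:T_j\to\Delta(A_j)$, type $t_i$ values action $a_i$ at
\[
\min_{P_i\in\cP_{t_i}}\sum_{t_{-i}}P_i(t_{-i})\,v_i(a_i,\sigma_{-i}(t_{-i}),t_i,t_{-i}).
\]
In an equilibrium, every type uses only actions of the highest value. Compact sets of posteriors are tight, so these values are continuous in the product topology on strategies. Equilibria therefore exist by the Kakutani--Fan--Glicksberg theorem \citep[cf.][]{KU}. This remains true if each type is restricted to a nonempty subset of her actions.

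Type $t_i$ is \term{normal} if $v_i(\cdot,t_i,t_{-i})=u_i$ for all $t_{-i}$. Let $T^*$ be the set of profiles of normal types. In an \term{$\varepsilon$-elaboration}, $P(T^*)\ge1-\varepsilon$ for all $P\in\cP$. A Nash equilibrium $a^*\in A$ is \term{contagious} if, for every $\varepsilon>0$, some $\varepsilon$-elaboration has a unique equilibrium and in it every type of every player $i$ plays $a_i^*$. We write $\sigma_P\in\Delta(A)$ for the action distribution induced by $\sigma$ and $P$.

\subsection{Thresholds}

For a nonempty compact $K\subseteq\Delta(A_{-i})$, let $U_i(a_i,K)=\min_{q\in K}u_i(a_i,q)$, and let $\BR_i(K)$ be the set of actions that maximize it. An action is \term{essential} if it is the only element of $\BR_i(K)$ for some $K$. Let $E_i$ be the set of essential actions, and let
\[
M_i=E_i\cap\BR_i(\Delta(A_{-i}))
\]
be the set of essential maximin actions. The \term{threshold} of $a_i\in E_i$ is
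\begin{equation}\label{eq:theta}
\theta_i(a_i)=\min\bigl\{v:\ \forall b\in A_i\ \exists q_b\in\Delta(A_{-i})\text{ with }u_i(b,q_b)\le v\le u_i(a_i,q_b)\bigr\}.
\end{equation}
This is a linear program in $(v,(q_b)_b)$. An action is essential exactly when these constraints can be met with $u_i(b,q_b)<v$ for all $b\ne a_i$. Define the \term{surplus}
\[
h_i(a_i,a_{-i})=u_i(a_i,a_{-i})-\theta_i(a_i).
\]

\begin{lem}\label{lem:threshold}
\begin{enumerate}
\item If $a_i\in E_i\cap\BR_i(K)$, then $h_i(a_i,q)\ge0$ for all $q\in K$. In particular, $h_i(a_i,\cdot)\ge0$ for $a_i\in M_i$.
\item If $G$ has no duplicate actions, then $E_i\cap\BR_i(K)\ne\emptyset$ for every $K$. In particular, $M_i\neq\emptyset$.
\end{enumerate}
\end{lem}

\subsection{Accessible Actions}

Suppose that every $M_i$ is nonempty, and regard different players' action sets as disjoint. A \term{list} $\gamma$ is a possibly empty sequence of distinct actions from $\bigcup_i(E_i\setminus M_i)$. Let $\gamma_i$ be the sublist of player $i$'s actions. For an action $a_i$ in $\gamma$, put
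\[
F(a_i,\gamma)=\max\bigl\{h_i(a_i,a_{-i}):\text{ for each }j\ne i,\ a_j\in M_j\text{ or }a_j\text{ precedes }a_i\text{ in }\gamma\bigr\}.
\]

\begin{defn}
A distribution $\rho$ over lists is \term{viable} if, for every player $i$, every list $\bar\gamma_i$ of her actions, and every $a_i$ in $\bar\gamma_i$,
\begin{equation}\label{eq:viable}
\sum_{\gamma:\,\gamma_i=\bar\gamma_i}\rho(\gamma)F(a_i,\gamma)\ge0.
\end{equation}
An action of player $i$ is \term{accessible} if it lies in $M_i$ or is listed with positive probability under some viable $\rho$. Let $D_i$ be the set of these actions, and let $D=\prod_iD_i$.
\end{defn}

The viable distributions form a polytope, which contains the point mass on the empty list. Accessibility is thus decided by a finite linear program. One distribution can serve for all actions:

\begin{lem}\label{lem:complete}
Some viable distribution is concentrated on orderings of the whole set $\bigcup_i(D_i\setminus M_i)$.
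\end{lem}

\section{Main Results}\label{sec:main}

\subsection{Accessibility and Contagion}

\begin{thm}\label{thm:contagion}
Let $G$ have no duplicate actions, and let $a^*\in A$ be a Nash equilibrium. The following are equivalent:
\begin{enumerate}
\item[(i)] $a^*$ is contagious under every admissible updating rule;
\item[(ii)] $a^*$ is contagious under full Bayesian updating;
\item[(iii)] $a^*\in D$.
\end{enumerate}
The implication (iii)$\Rightarrow$(i) also holds with duplicate actions, provided every $M_i$ is nonempty.
\end{thm}

The equilibrium need not be strict, and the same elaborations work for all admissible rules. A unique maximin action belongs to $M_i$, so we obtain the following.

\begin{cor}\label{cor:maximin}
In any game $G$, a Nash equilibrium in which each player uses her unique maximin action is contagious under every admissible rule.
\end{cor}

If $a^*$ is secure and $b\ne a_i^*$, then $\min u_i(a_i^*,\cdot)>u_i(b,a^*_{-i})\ge\min u_i(b,\cdot)$. Corollary~\ref{cor:maximin} therefore already contains FIO's Theorem~2. The next example shows the role of longer lists.

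\begin{ex}[A stepping stone]\label{ex:stone}
Consider the symmetric two-player game with row payoffs
\[
\begin{array}{c|rrr}
 & m & s & a\\ \hline
m & 0 & 0 & 0\\
s & 1 & -3 & -3\\
a & -3 & 1 & 1
\end{array}
\]
All actions are essential, $M_i=\{m\}$, and all thresholds are zero. Without $s$, action $a$ would be inaccessible, since each player would have to come second with probability at least $3/4$. With $s$, the point mass on the list $(s_1,s_2,a_1,a_2)$ is viable. Hence $(a,a)$ is contagious.
\end{ex}

\subsection{Uniquely Selected Outcomes}

Small ambiguity can also select behavior that is not an equilibrium of $G$. Define
\[
\cR=\Bigl\{\mu\in\Delta(D):\ \sum_{a_{-i}}\mu(a_i,a_{-i})h_i(a_i,a_{-i})\ge0\ \text{ for all }i\text{ and }a_i\in D_i\Bigr\}.
\]
By Lemma~\ref{lem:threshold}, this polytope contains every distribution on $\prod_iM_i$.

\begin{thm}\label{thm:outcomes}
Let $G$ have no duplicate actions.
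\begin{enumerate}
\item There is a constant $C$, depending only on $G$, such that under full Bayesian updating every $\varepsilon$-elaboration with $\varepsilon>0$ has an equilibrium $\sigma$ with $\operatorname{dist}(\sigma_P,\cR)\le C\varepsilon$ for all $P\in\cP$.
\item For every $\mu\in\cR$ and $\varepsilon>0$, there is a finite $\varepsilon$-elaboration that has a unique equilibrium $\sigma$ under every admissible rule, and $\|\sigma_P-\mu\|\le\varepsilon$ for all $P\in\cP$.
\end{enumerate}
\end{thm}

For the first part, we start each normal type with her maximin actions and add an action whenever it could meet its threshold. The resulting sets contain an equilibrium, and the order of the additions is almost viable.

The second part is harder because viability is optimistic. It lets each action rely on a different profile of earlier actions, and ignores whether these remain attractive. In Example~\ref{ex:stone}, action $s$ supports $a$ but does badly against it.

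The proof has three steps. First, we turn a viable distribution into a type space in which each action is supported by actions of lower rank. Second, we split each type into many copies and arrange them so that play can travel from a maximin profile to the target, one copy at a time, with all thresholds nearly met throughout. Supporting actions are taken up briefly by a few copies and then dropped. Third, we add rare non-normal types who act as a clock. They determine the additional posteriors of normal types, and hence which point of the path is to be played. The clock advances when play is near that point and returns to the start otherwise. Only the end of the path is an equilibrium.

Theorem~\ref{thm:contagion} needs a fourth step, since contagion requires the non-normal types to play $a^*$ as well.

\section{Implications}\label{sec:implications}

\subsection{Robustness}

Call a closed set $\mathcal Z\subseteq\Delta(A)$ \term{robust} if, for every $\delta>0$ and all small enough $\varepsilon$, every $\varepsilon$-elaboration has an equilibrium $\sigma$ with $\operatorname{dist}(\sigma_P,\mathcal Z)\le\delta$ for all $P\in\cP$. An equilibrium $\hat a$ is robust in FIO's sense exactly when the set containing only the point mass $\delta_{\hat a}$ is robust. Theorem~\ref{thm:outcomes} gives the following at once.

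\begin{cor}\label{cor:robust}
Let $G$ have no duplicate actions. Under full Bayesian updating, a closed set is robust if and only if it contains $\cR$. In particular, $\hat a$ is robust if and only if $\cR=\{\delta_{\hat a}\}$. The ``only if'' statements hold under every admissible rule.
\end{cor}

A robust equilibrium must therefore consist of maximin actions. Even a unique correlated equilibrium, which is robust to probabilistic uncertainty \citep{KM}, fails to be robust to ambiguity if it uses any other action.

\subsection{Binary-Action Games}

Let $A_i=\{0,1\}$ and assume full Bayesian updating. Write $\one_S$ for the opponent profile in which exactly the players in $S$ choose $1$. For an ordering $\gamma$ of $I$, let $S_i(\gamma)$ be the set of predecessors of $i$.

\begin{cor}\label{cor:binary}
Suppose that $\one$ is a strict equilibrium and $0$ is each player's unique maximin action. Then $\one$ is contagious if and only if some distribution $\rho$ over orderings of $I$ satisfies, for all $i$,
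\[
\sum_\gamma\rho(\gamma)\max_{S\subseteq S_i(\gamma)}u_i(1,\one_S)\ \ge\ \min\{u_i(0,q):q\in\Delta(A_{-i}),\ u_i(1,q)\ge u_i(0,q)\}.
\]
\end{cor}

\begin{cor}\label{cor:2x2}
Consider a symmetric $2\times2$ game with payoff $u(a_i,a_{-i})$ and strict equilibria $\zero$ and $\one$. If
\begin{equation}\label{eq:2x2}
u(1,1)+u(1,0)\ \ge\ u(0,1)+\min\{u(0,0),u(0,1)\},
\end{equation}
then $\one$ is contagious. Otherwise $\one$ is not contagious and $\zero$ is robust.
\end{cor}

Condition \eqref{eq:2x2} is weak risk dominance with $u(0,0)$ capped at $u(0,1)$. In Section~\ref{sec:example}, it reads $c\le1/2$.

\section{Concluding Remarks}

Some restriction on duplicate actions is needed in Theorem~\ref{thm:outcomes}. If all payoffs are constant, every profile is robust and there is no smallest robust set. We do not characterize contagion in games with duplicate actions.

Our elaborations use non-normal types whose best responses depend on the play of others, as FIO's definition permits. We prove uniqueness of equilibrium. For secure profiles, FIO also obtain uniqueness by iterated dominance, and we make no such claim in general. Finally, Theorem~\ref{thm:contagion} shows that full Bayesian updating admits the fewest contagious equilibria among admissible rules. A particular less conservative rule can admit more.

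\appendix
\bigskip
\noindent{\Large\bf Appendix}

\section{Preliminaries}

Let $H_0$ bound $|h_i|$ on $E_i\times A_{-i}$ for all $i$. We use three known facts.
\begin{enumerate}
\item[(F1)] \citep{Hoffman} For every feasible finite system of linear inequalities, there is $C$ such that any point violating each inequality by at most $\zeta$ lies within $C\zeta$ of a solution.
\item[(F2)] \citep[Section~4]{Jakobsen} For every $\kappa$ and $\zeta>0$, there are bounded integer random variables $1\le X_1<\dots<X_\kappa$ such that the laws of any two subsequences of equal length are within $\zeta$.
\item[(F3)] Every finite graph has finite covers of arbitrarily large girth, with equally many lifts of every vertex.\footnote{Orient the edges and label them by distinct generators of a free group. By residual finiteness, some finite quotient $\Gamma$ sends no short nontrivial reduced word to the identity. For each edge from $v$ to $v'$ with label $a$ and each $g\in\Gamma$, join $(v,g)$ to $(v',ga)$.}
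\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
For the first part, let $q_b$ minimize $u_i(b,\cdot)$ on $K$. Then $u_i(b,q_b)\le U_i(a_i,K)\le u_i(a_i,q_b)$, so $\theta_i(a_i)\le U_i(a_i,K)$.

For the second part, choose $q$ at which the numbers $u_i(b,q)$, $b\in A_i$, are distinct. Let $K'=(1-\lambda)K+\lambda q$. Then $U_i(b,K')=(1-\lambda)U_i(b,K)+\lambda u_i(b,q)$. For small $\lambda>0$, the only element of $\BR_i(K')$ is the element of $\BR_i(K)$ that does best against $q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
By averaging, some viable $\rho$ lists each action in $\bigcup_i(D_i\setminus M_i)$ with positive probability. Draw $\gamma^1,\gamma^2,\dots$ independently from $\rho$, concatenate them, and keep the first occurrence of each action. Almost surely, the result $\gamma$ orders the whole set.

Fix $a_i\in D_i\setminus M_i$ and condition on $(\gamma_i^1,\gamma_i^2,\dots)$. This determines $\gamma_i$ and the first $k$ for which $\gamma^k$ lists $a_i$. The conditional law of $\gamma^k$ is $\rho(\cdot\mid\gamma_i^k)$, and $F(a_i,\gamma)\ge F(a_i,\gamma^k)$. So $F(a_i,\gamma)$ has nonnegative conditional expectation, and the law of $\gamma$ is viable.
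\end{proof}

\section{Proofs for Section~\ref{sec:main}}

\subsection{Proof of Theorem~\ref{thm:outcomes}, First Part}

Fix an $\varepsilon$-elaboration. For each $P\in\cP$, define increasing sets $S^P_n(t_i)$ as follows. For a non-normal type, $S_n^P(t_i)=A_i$. For a normal type, $S_0^P(t_i)=M_i$, and $S_{n+1}^P(t_i)$ adds to $S_n^P(t_i)$ every $a_i\in E_i$ with
\begin{equation}\label{eq:add}
\E_P\Bigl[\max_{a_{-i}\in\prod_{j\ne i}S_n^P(t_j)}h_i(a_i,a_{-i})\Bigm|t_i\Bigr]>-\varepsilon.
\end{equation}
Put $S^P(t_i)=\bigcup_nS_n^P(t_i)$ and $S(t_i)=\bigcap_{P\in\cP}S^P(t_i)\supseteq M_i$. Let $\sigma$ be an equilibrium of the game in which each $t_i$ is restricted to $S(t_i)$.

By Lemma~\ref{lem:threshold}, a normal type $t_i$ has an essential action among her unrestricted best responses to $\sigma$, and every such action $a_i$ satisfies
\begin{equation}\label{eq:IR}
\E_P[h_i(a_i,\sigma_{-i}(t_{-i}))\mid t_i]\ge0\qquad\text{for all }P\in\cP.
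\end{equation}
Each $\sigma_j(t_j)$ is supported on $S^P(t_j)$. By monotone convergence, \eqref{eq:add} therefore holds for large $n$. This is true for every $P$, so $a_i\in S(t_i)$. Hence $\sigma$ is an equilibrium of the unrestricted game. Normal types use only essential best responses, so summing \eqref{eq:IR} gives
\begin{equation}\label{eq:approxIR}
\sum_{a_{-i}}\sigma_P(a_i,a_{-i})h_i(a_i,a_{-i})\ge-H_0\varepsilon\qquad(a_i\in E_i,\ P\in\cP).
\end{equation}

Now fix $P$. For $t\in T$, let $\gamma(t)$ list the actions in $S^P(t_i)\setminus M_i$ for those $i$ whose type is normal. Order them by the stage at which they were added, and break ties by a fixed order on all actions. Then $\gamma_i(t)$ depends only on $t_i$. If $t\in T^*$ and $a_i$ was added at stage $n+1$, then $F(a_i,\gamma(t))$ is at least the maximum in \eqref{eq:add}. Summing \eqref{eq:add} over the types with a given own list shows that the law of $\gamma(t)$ violates each inequality \eqref{eq:viable} by at most $(1+2H_0)\varepsilon$.

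By (F1), this law is within $C_1\varepsilon$ of a viable distribution, where $C_1$ depends only on $G$. Viable distributions list only accessible actions, so $\sigma_P(D)\ge1-(C_1+1)\varepsilon$. Combining this with \eqref{eq:approxIR} and applying (F1) to the system defining $\cR$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:outcomes}, Second Part}\label{app:second}

Here we assume only that every $M_i$ is nonempty. Fix $m\in\prod_iM_i$, $\mu\in\cR$, and a small $\eta>0$.

\subsubsection{A ranked type space}

For a finite type space with a single prior $\pi$, we call its types \emph{base types} and the profiles $e$ in the support of $\pi$ \emph{states}. From now on, $t$ denotes a single base type.

\begin{lem}\label{lem:base}
There is a finite type space with prior $\pi$ in which each base type $t$ of player $i$ has a target $\tau(t)\in D_i$, an allowance $z(t)\ge0$, and ranks $r(t,a)\in\{0,1,\dots\}$ for $a\in D_i$, with $r(t,a)=0$ exactly for $a=m_i$. With $g_t=h_i+z(t)$, the following hold.
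\begin{enumerate}
\item $\sum_i\E[z(e_i)]\le\eta$.
\item The profile $\tau(e)=(\tau(e_j))_j$ has law $\mu$, and $\E[g_t(\tau(e))\mid e_i=t]\ge0$.
\item For each $a\in D_i\setminus\{m_i\}$ and each state $e$ with $e_i=t$, there is a \term{witness} $W(t,a,e)\in D_{-i}$ with $r(e_j,W_j(t,a,e))<r(t,a)$ for all $j\neq i$. Moreover,
\[
\E[g_t(a,W(t,a,e))\mid e_i=t]\ge0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Take $\rho$ from Lemma~\ref{lem:complete}, let $\kappa$ be the length of its lists, and take $X$ from (F2). Draw $\gamma\sim\rho$, $X$, and $\hat a\sim\mu$ independently. Give rank $0$ to $m_i$, rank $1$ to the other actions in $M_i$, and rank $1+X_k$ to the $k$th action in $\gamma$. Player $i$'s type consists of $\hat a_i$ and the ranks of her own actions. Thus her type determines $\gamma_i$, and the state determines $\gamma$. Let $\tau(t)=\hat a_i$. The second property follows from $\mu\in\cR$ and independence.

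For $a\in M_i\setminus\{m_i\}$, use the witness $m_{-i}$. For $a\notin M_i$, use a profile attaining $F(a,\gamma)$. The third property then holds with
\[
z(t)=\sum_{a\in D_i\setminus M_i}\bigl(\E[F(a,\gamma)\mid t]\bigr)^-,\qquad x^-=\max\{-x,0\}.
\]
Let $\chi_\gamma$ be the law of the subsequence of $X$ at the positions of $i$'s actions in $\gamma$. Let $\chi$ be the law of the initial subsequence of the same length. By \eqref{eq:viable}, for each $a$ and $\bar\gamma_i$,
\[
\sum_x\Bigl(\sum_{\gamma:\gamma_i=\bar\gamma_i}\rho(\gamma)\chi_\gamma(x)F(a,\gamma)\Bigr)^-
\le H_0\sum_{\gamma:\gamma_i=\bar\gamma_i}\rho(\gamma)\sum_x|\chi_\gamma(x)-\chi(x)|.
\]
Summing over $\bar\gamma_i$, $a$, and $i$ gives $\sum_i\E[z(e_i)]\le2H_0\kappa\zeta$. Take $\zeta$ small.
\end{proof}

Fix this base space. Let $\bar r$ be the largest rank, and let $H$ bound all $|g_t|$.

\subsubsection{A path from the maximin profile to the target}

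A \term{network of degree $n\ge0$} has the same finite number $N\ge1$ of \emph{nodes} of each base type, together with a set of \emph{links}. A link $f$ has a state $e_f$ and a color in $\{1,\dots,n\}$. It consists of one node for each player $i$, of base type $(e_f)_i$. We require two properties:
\begin{itemize}
\item a node of base type $t$ lies on exactly one link for each color and each state containing $t$;
\item two distinct links share at most one node.
\end{itemize}
The incidence graph joins each node to the links on which it lies.

A \emph{configuration} $s$ assigns an action in $D_i$ to each node of player $i$. Write $s_f$ for the resulting profile on link $f$. The \term{score} of a node $x$ of base type $t$ is
\[
\Phi(x,s)=\sum_{f\ni x}\pi(e_f\mid t)\,g_t(s_f).
\]
We regard $m$ and $\tau$ as configurations. Under either one, all scores are nonnegative. For a node playing $m_i$, every term of the score is nonnegative. Changing the profile on one link changes a score by at most $2H$, and the links of any one color contribute at least $-H$.

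A \emph{move} changes the action of one node, of some player $i$, to or from $m_i$. A \emph{path} is a finite sequence of configurations joined by moves. Paths can be reversed.

\begin{lem}\label{lem:local}
Suppose that the incidence graph has girth above $4\bar r+4$. Let $\bar s\in\{m,\tau\}$, let $x$ be a node of player $i$, and let $a\in D_i$. Some path leads from $\bar s$ to a configuration in which $x$ plays $a$, with all scores at least $-2H$ throughout.
\end{lem}

\begin{proof}
Non-backtracking walks of length at most $2\bar r+2$ from $x$ have distinct endpoints, so they form a tree rooted at $x$. Every node of the tree other than $x$ has one parent link. For a node $x'$ of player $j$ and base type $t$, define the procedure $\mathrm{Set}(x',a')$:
\begin{enumerate}
\item Move $x'$ to $m_j$, unless it is already there. If $a'=m_j$, stop.
\item For each non-parent link $f$ of $x'$ and each other node $x''$ on $f$, belonging to player $k$, run $\mathrm{Set}(x'',W_k(t,a',e_f))$.
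\item Move $x'$ to $a'$.
\end{enumerate}
Run $\mathrm{Set}(x,a)$. Ranks fall with each nested call. Hence only nodes within distance $2\bar r$ of $x$ are called, each at most once.

Consider any moment of the procedure. If a node has not been called, only its parent link can contain a called node. All its other links show $\bar s$, so its score is at least $-2H$. A node playing $m_j$ has a nonnegative score. Any remaining node has completed step~3. All its non-parent links then show the witnesses for its action, so its score is at least $-2H$ by Lemma~\ref{lem:base}.
\end{proof}

The bound in the next lemma does not depend on the degree.

\begin{lem}\label{lem:path}
For every $n$, some network of degree $n$ has a path from $m$ to $\tau$ along which all scores are at least $-3H$.
\end{lem}

\begin{proof}
For $n=0$ all scores vanish, and we move the nodes to their targets one by one. Suppose that a network and path of degree $n$ are given.

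\emph{Increasing the girth.} By (F3), pass to a cover of the incidence graph with girth above $4\bar r+4$. It is again a network of degree $n$, and lifted configurations have the same scores. Replace each move of a node $x$ by successive moves of its lifts. The score of any node depends on the action of at most one lift of $x$, because two links of the original network share at most one node. Every intermediate score therefore equals the score before or after the original move. Call the new network $\mathcal N$.

\emph{Adding a color.} For each state $e$, partition the nodes of $\mathcal N$ whose base types occur in $e$ into tuples $\lambda=(\lambda_i)_{i\in I}$, with $\lambda_i$ of base type $e_i$. Let $\Lambda$ be the set of all these tuples. Take one copy of $\mathcal N$ for each $\omega\in(\mathbb Z/3)^{\Lambda\times I}$, and let $1_{\lambda i}$ denote the unit vectors. For each $\lambda$ and $\omega$, add the link
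\[
\{(\lambda_i,\ \omega+1_{\lambda i}):i\in I\}
\]
with color $n+1$. The new neighbors of the nodes in copy $\omega$ are indexed by triples $(\lambda,i,j)$ with $i\ne j$, and lie in the copies $\omega-1_{\lambda i}+1_{\lambda j}$. These copies are pairwise distinct and differ from $\omega$. In particular, two links still share at most one node, so we have a network of degree $n+1$.

\emph{The new path.} We convert the copies from $m$ to $\tau$ in turn. When the turn of copy $\omega$ begins, every other copy is at $m$ or at $\tau$. Follow the old path in copy $\omega$, with two insertions.
\begin{itemize}
\item Before a node $x$ moves from $m_i$ to $a$, bring its new neighbors to the witnesses for $a$. Do this by applying Lemma~\ref{lem:local} inside each neighbor's copy.
\item After $x$ moves back to $m_i$, reverse these auxiliary paths.
\end{itemize}
The auxiliary paths do not interfere, since they lie in distinct copies. A node in copy $\omega$ receives at least $-3H$ from the old colors and at least $0$ from the new color. A node in any other copy receives at least $-2H$ from the old colors and at least $-H$ from the new color.

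Once copy $\omega$ has reached $\tau$, reverse the outstanding auxiliary paths. During this phase its nodes receive at least $0$ from the old colors and at least $-H$ from the new color, and the bounds for other copies are unchanged. Every copy is now at $m$ or at $\tau$, and the next turn can begin.
\end{proof}

\subsubsection{An elaboration with a unique equilibrium}\label{app:unique}

\paragraph{Beliefs that induce a given action.}
For $a\in D_i$, let $(q_{ab})_{b\in A_i}$ solve \eqref{eq:theta}. Choose $K_a$ with $\BR_i(K_a)=\{a\}$, put $v_a=U_i(a,K_a)$, and let $q'_{ab}$ minimize $u_i(b,\cdot)$ on $K_a$. There is $\xi>0$, depending only on $G$, such that
\[
u_i(a,q'_{ab})\ge v_a\ \text{ for all }b,\qquad u_i(b,q'_{ab})\le v_a-\xi\ \text{ for }b\ne a.
\]
For a base type $t$ of player $i$, let $w=w(t)=(z(t)+\eta)/\xi$. For $p\in\Delta(A_{-i})$, define
\[
K_t(a,p)=\Bigl\{\frac{p+wq'_{aa}}{1+w}\Bigr\}\cup\Bigl\{\frac{q_{ab}+wq'_{ab}}{1+w}:b\in A_i\Bigr\}.
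\]
If $g_t(a,p)\ge-\eta/2$ and $b\ne a$, then
\begin{align*}
(1+w)\,U_i(a,K_t(a,p))&\ge\theta_i(a)+wv_a-z(t)-\eta/2,\\
(1+w)\,U_i(b,K_t(a,p))&\le\theta_i(a)+wv_a-z(t)-\eta.
\end{align*}
There are finitely many base types, so some $\delta>0$ has the following property.
\begin{quote}
$(*)$ If $g_t(a,p)\ge-\eta/2$ and $K$ is within Hausdorff distance $\delta$ of $K_t(a,p)$, then $U_i(a,K)\ge U_i(b,K)+\delta$ for all $b\ne a$.
\end{quote}
Choose $n$ with $3H/n\le\eta/2$ and $(2|I|+2)/n\le\delta$. Take the network and path $s^0=m,\dots,s^L=\tau$ from Lemma~\ref{lem:path}. Repeat the last configuration if necessary so that $L\ge1$.

\paragraph{Types.}
Let $J$ be a large integer. Each node $x$ of player $i$ gives rise to three kinds of types:
\begin{itemize}
\item \emph{ordinary types} $(x,\nu)$ of player $i$, one for each replica $\nu=1,\dots,J$, with payoff $u_i$;
\item \emph{stand-ins} $[x,b]$ of player $i$, one for each $b\in A_i$, with some strictly dominant action;
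\item \emph{actors} $\langle x,j,\psi\rangle$ of each player $j\ne i$, one for each map $\psi:D_i\to A_j$.
\end{itemize}
Players $1$ and $2$ also have finitely many types called \emph{gates}, listed below.

Say that the actors of $x$ \emph{follow $a$} if each $\langle x,j,\psi\rangle$ plays $\psi(a)$. Any family $(p_a)_{a\in D_i}$ in $\Delta(A_{-i})$ is \emph{encoded} by a distribution over profiles of these actors, in the sense that their play has law $p_a$ whenever they follow $a$. To obtain it, draw $(\psi_j(a))_{j\ne i}$ from $p_a$, independently across $a$.

\paragraph{Priors.}
For a node $x$ of base type $t$, put $\pi_x=\pi(t)/(NJ)$ and $w=w(t)$. Let $Q$ be the sum of the following measures on type profiles.
\begin{enumerate}
\item[(Q1)] In each replica, each link $f$ has mass $\pi(e_f)/(nNJ)$. This is a probability measure. It gives $(x,\nu)$ mass $\pi_x$, of which any one link carries at most $\pi_x/n$.
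\item[(Q2)] Each $(x,\nu)$ meets the actors of $x$ with mass $w\pi_x$, distributed so as to encode $(q'_{aa})_a$.
\item[(Q3)] Each $[x,b]$ meets the actors of $x$ with mass $(1+w)\pi_x$, distributed so as to encode $\bigl((q_{ab}+wq'_{ab})/(1+w)\bigr)_a$.
\end{enumerate}
Let $Q^{x\nu b}$ be $Q$ with the types $(x,\nu)$ and $[x,b]$ interchanged. These two types have equal mass, so marginals are unchanged. To $Q$ and to each $Q^{x\nu b}$, add the same \emph{noise}: a positive uniform measure on all type profiles with total mass at most $\min_x\pi_x/n$. Let $\cP$ consist of the normalizations of the resulting measures. All priors have the same marginals, so every admissible rule is full Bayesian.

The mass of (Q2) is at most $(|I|+1)\eta/\xi$. Choose $J\ge1/\eta$ so large that the mass of (Q3) is at most $\eta$. The noise has mass at most $\eta$, and an interchange affects at most $\eta$ of (Q1). Every prior is therefore within $C_2\eta$ of (Q1), where $C_2$ depends only on $G$. We take $\eta\le\varepsilon/C_2$ at the outset. We then have an $\varepsilon$-elaboration, and if all ordinary types play their targets, every $\sigma_P$ is within $\varepsilon$ of $\mu$.

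For a strategy profile $\sigma$, define
\[
\Delta_{k\nu i}=\sum_{x\text{ of player }i}\bigl(1-\sigma_i(s^k(x)\mid x,\nu)\bigr),\qquad\Delta_{k\nu}=\sum_i\Delta_{k\nu i}.
\]

\begin{lem}\label{lem:obey}
Let $x$ be a node of player $i$ whose actors follow $a$. Suppose that either $a=m_i$, or $a=s^k(x)$ and $\Delta_{k\nu}\le2|I|$. Then $(x,\nu)$ prefers $a$ to every other action by at least $\delta$, whatever is played on the noise.
\end{lem}

\begin{proof}
Let $t$ be the base type of $x$. Let $p$ be the law of the opponents' play under (Q1), conditional on $(x,\nu)$. Her beliefs about play under $Q$ and under the measures $Q^{x\nu b}$, $b\in A_i$, form exactly the set $K_t(a,p)$. Any other interchange alters at most one of her links, so it moves her belief under $Q$ by at most $1/n$. The noise moves each belief by at most $1/n$. Her set of beliefs is thus within $2/n$ of $K_t(a,p)$. If $a=m_i$, then $g_t(a,p)\ge0$ and $(*)$ applies.

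In the other case, let $p^k$ be the law corresponding to $p$ when replica $\nu$ plays $s^k$. Then $g_t(a,p^k)=\Phi(x,s^k)/n\ge-\eta/2$. Each other node lies on at most one of her links, so $\|p-p^k\|\le\Delta_{k\nu}/n$. Her set of beliefs is within $(2|I|+2)/n\le\delta$ of $K_t(a,p^k)$, and $(*)$ applies again.
\end{proof}

\paragraph{Payoffs of gates and actors.}
Take types $t_j$ and $t_k$ of different players, at least one of which is a gate. Profiles containing both carry only noise, so $P(t_k\mid t_j)$ is positive and the same for all priors. Suppose we pay $t_j$ the amount $\varphi(a_j,a_k)/P(t_k\mid t_j)$ when $k$'s type is $t_k$. This contributes $\varphi(a_j,\sigma_k(t_k))$ under every posterior. By adding such terms, we can make the value of each action of a gate any affine function of the mixed actions of other players' types. Likewise, an actor's values can be any affine functions of the mixed actions of other players' gates.

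A gate has two designated actions, \emph{on} and \emph{off}, and its other actions are strictly dominated. The payoff difference between on and off is an affine function called its \emph{input}. We identify a gate with its probability of playing on. In equilibrium, this is $1$ if the input is positive and $0$ if the input is negative. A \emph{copy} of a gate $y$ has input $y-\frac12$.

For $k=1,\dots,L$, all $\nu$, and all $i$, we use the following gates.
\begin{itemize}
\item Player 1 has the clock gate $y_k$, with input $\sum_{l=1}^Ly'_l+4Z-k-\frac32$. Player 2 has its copy $y_k'$. Set $y_0'=1$ and $y'_{L+1}=0$.
\item Player 2 has a test $c_{k\nu i}$. For $i\ne2$, its input is $\frac32-\Delta_{k\nu i}$. For $i=2$, it is a copy of a gate of player 1 with that input.
\item Player 1 has a gate $Y_k$ with arguments $y'_{k-1}$, $1-y'_{k+1}$, and $(c_{k\nu i})_{\nu,i}$. Its input is the sum of the arguments, minus their number, plus $\frac12$. Thus $Y_k=1$ if all arguments are $1$, and $Y_k=0$ if some argument is $0$.
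\item Player 2 has the gate $Z$, with input $\sum_kY_k-\frac12$.
\end{itemize}
Let $\hat y=y'$ for actors of player 1 and $\hat y=y$ for all other actors. Actor $\langle x,j,\psi\rangle$ values $a_j$ at
\begin{equation}\label{eq:actor}
\one_{\{a_j=\psi(s^0(x))\}}+\sum_{k=1}^L\hat y_k\bigl(\one_{\{a_j=\psi(s^k(x))\}}-\one_{\{a_j=\psi(s^{k-1}(x))\}}\bigr).
\end{equation}

\paragraph{Uniqueness.}
Consider any equilibrium. The inputs of $y_1,\dots,y_L$ are strictly decreasing. Hence there is $k\in\{1,\dots,L\}$ such that
\begin{equation}\label{eq:clock}
y_l=y_l'=1\ \text{ for }l<k,\qquad y_l=y'_l=0\ \text{ for }l>k.
\end{equation}
In particular, $k-1\le\sum_ly_l'\le k$, and \eqref{eq:actor} becomes
\[
(1-\hat y_k)\one_{\{a_j=\psi(s^{k-1}(x))\}}+\hat y_k\one_{\{a_j=\psi(s^k(x))\}}.
\]
So the actors of $x$ follow $s^k(x)$, except possibly for the one node that moves at step $k$. Also $y'_{k-1}=1-y'_{k+1}=1$, which gives
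\begin{equation}\label{eq:go}
\Delta_{k\nu}\le1\text{ for all }\nu\quad\Longrightarrow\quad Y_k=1\quad\Longrightarrow\quad Z=1.
\end{equation}

Suppose that $Z=0$. Then $y_l$ has a negative input for every $l\ge k-1$. By \eqref{eq:clock}, $k=1$ and $y_1=0$. All actors follow $m$, so all ordinary types play $m$ by Lemma~\ref{lem:obey}. Then $\Delta_{1\nu}\le1$ for all $\nu$, and \eqref{eq:go} gives $Z=1$, a contradiction.

Thus $Z>0$. Some $Y_l$ is then positive, so none of its arguments is zero. By \eqref{eq:clock}, $|l-k|\le1$, and by the tests, $\Delta_{l\nu i}\le\frac32$ for all $\nu$ and $i$. Therefore
\[
\Delta_{k\nu}\le\tfrac32|I|+1\le2|I|\qquad\text{for all }\nu.
\]
By Lemma~\ref{lem:obey}, in each replica all ordinary types but at most one play $s^k$. Now \eqref{eq:go} gives $Z=1$, so $y_l$ has a positive input for every $l\le k+1$. By \eqref{eq:clock}, $k=L$ and $y_L=1$.

All actors consequently follow $\tau$, and by Lemma~\ref{lem:obey} all ordinary types play $\tau$. The numbers $\Delta_{l\nu i}$ are then fixed integers. This determines the tests and the gates $Y_l$, and every gate's input has absolute value at least $\frac12$. The play of every type is now determined. Since an equilibrium exists, it is unique. \qed

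\subsection{Proof of Theorem~\ref{thm:contagion}}

Full Bayesian updating is admissible, so (i) implies (ii). Under (ii), the first part of Theorem~\ref{thm:outcomes} places $\delta_{a^*}$ within $C\varepsilon$ of $\cR$ for every $\varepsilon>0$. This gives (iii).

Now suppose that every $M_i$ is nonempty and $a^*\in D$. Since $a_i^*\in\BR_i(\{\delta_{a^*_{-i}}\})$, Lemma~\ref{lem:threshold} gives $\delta_{a^*}\in\cR$. Apply Appendix~\ref{app:second} to $\mu=\delta_{a^*}$. Let $a_i^*$ be the dominant action of player $i$'s stand-ins. The equilibrium value of a gate does not depend on which actions are called on and off, so we can name them so that every gate plays its part of $a^*$. Only the actors may still play something else. We modify the elaboration so that they do so only in response to a deviation.

\paragraph{Alarms.}
Before adding the noise, include three further gates, called \emph{alarms}: $\beta$ for player 1, and $\alpha$ and $\beta'$ for player 2. Their off action is the one in $a^*$. Let $\ell_0$ be a large integer. Under every prior, draw a \emph{level} $\ell\ge\ell_0$ with probability $\ell_0/(\ell(\ell+1))$, independently of the type profile. Reveal it to the actors and alarms, so that each of them splits into countably many types. Call the finitely many other types \emph{uninformed}.

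There are still finitely many priors, all with the same marginals, and the probability of ordinary profiles is unchanged. The conditional probabilities used to define payoffs are also unchanged, provided informed types respond only to uninformed types and to types of their own level. Payoffs therefore remain bounded.

Let $d_1$ be the sum, over player 1's uninformed types, of the probability of deviating from $a^*$. Let $d_2$ be the same sum over all other players' uninformed types, and put $d=\max\{d_1,d_2\}$. At level $\ell$, give $\alpha_\ell$, $\beta_\ell$, and $\beta'_\ell$ the respective inputs
\[
d_1-2^{-\ell},\qquad d_2+\alpha_\ell-2^{-\ell},\qquad\beta_\ell-\tfrac12.
\]
In addition to \eqref{eq:actor}, an actor of player $j$ at level $\ell$ receives a bonus for playing $a_j^*$. The bonus is $2(1-\beta'_\ell)$ if $j=1$ and $2(1-\beta_\ell)$ otherwise.

Consider any equilibrium. As before, \eqref{eq:clock} holds, so \eqref{eq:actor} lies in $[0,1]$. If $d>2^{-\ell}$, then $\beta_\ell=\beta'_\ell=1$ and the actors at level $\ell$ have their original values. Call such a level \emph{awake}. If $d<2^{-\ell}$, then all alarms and actors at level $\ell$ play $a^*$. It thus suffices to prove that $d=0$.

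\paragraph{Large deviations.}
If $d>2^{-\ell_0}$, all levels are awake. Alarms appear only in the noise, so the uniqueness argument of Appendix~\ref{app:unique} applies unchanged. It shows that all uninformed types play $a^*$, a contradiction.

\paragraph{Small deviations.}
Suppose that $0<d\le2^{-\ell_0}$. The inputs of the uninformed gates are affine functions of the play of uninformed types. They do not depend on $\ell_0$, and they have absolute value at least $\frac12$ at $a^*$. For large $\ell_0$, all uninformed gates therefore play $a^*$. In particular, all $y_k$ and $y_k'$ equal $1$, so the actors at awake levels follow $\tau$.

Let $\ell$ be the largest level with $d\le2^{-\ell}$. The awake levels are those above $\ell$, and they have total probability $\lambda=\ell_0/(\ell+1)$. At levels below $\ell$, all actors and alarms play $a^*$. Level $\ell$ itself has probability $\lambda/\ell\le\lambda/\ell_0$. Moreover, $d\le1/(\ell+1)=\lambda/\ell_0$.

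Fix an ordinary type of player $i$. For each prior $P$, let $p_P$ be her belief about play conditional on the level being awake, computed as if all uninformed types played $a^*$. Let $K=\{p_P:P\in\cP\}$. By Lemma~\ref{lem:obey} with $k=L$, we have $U_i(a_i^*,K)\ge U_i(b,K)+\delta$ for all $b\ne a_i^*$. Her actual belief under $P$ is within $d_1+d_2+\lambda/\ell_0\le3\lambda/\ell_0$ of
\[
(1-\lambda)\delta_{a^*_{-i}}+\lambda p_P.
\]
Since $a^*$ is a Nash equilibrium, she prefers $a_i^*$ to every other action by at least $\lambda(\delta-C_3/\ell_0)$, where $C_3$ depends only on $G$. This is positive for large $\ell_0$. All uninformed types thus play $a^*$, again a contradiction.

Hence $d=0$, and every type plays $a^*$ in every equilibrium. An equilibrium exists, and all admissible rules agree on this type space. This proves (i). \qed

\section{Proofs for Section~\ref{sec:implications}}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
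There are no duplicate actions, both actions are essential, and $M_i=\{0\}$. Let $v_0$ be the right-hand side of the stated inequality. In \eqref{eq:theta} for action $1$, the smallest $v$ allowed by the constraint for $b=0$ is $v_0$. The constraint for $b=1$ requires $v$ to lie in the range of $u_i(1,\cdot)$. It holds at $v_0$, because
\[
\min u_i(1,\cdot)<\min u_i(0,\cdot)\le v_0\le\max u_i(1,\cdot).
\]
So $\theta_i(1)=v_0$. Now apply Lemma~\ref{lem:complete} and Theorem~\ref{thm:contagion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2x2}]
If $u(1,0)\ge u(0,1)$, then $1\in M_i$ and \eqref{eq:2x2} holds. Otherwise, $0$ is the unique maximin action, and $u(1,p)$ is strictly increasing in the probability $p$ that the opponent plays $1$. The condition in Corollary~\ref{cor:binary} becomes
\[
u(1,\tfrac12)\ge\min_{p\ge p^*}u(0,p),
\]
where $p^*$ is the indifference point. If $u(0,1)<u(0,0)$, the right-hand side is $u(0,1)$. If not, it is $u(0,p^*)=u(1,p^*)$, and the condition says that $p^*\le\frac12$, or $u(1,\frac12)\ge u(0,\frac12)$. In both cases we obtain \eqref{eq:2x2}.

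If \eqref{eq:2x2} fails, then $\one\notin D$, and symmetry gives $D=\{\zero\}$. Hence $\cR=\{\delta_{\zero}\}$, and Corollary~\ref{cor:robust} applies.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Beauch\^ene et~al.(2019)]{BLL}
Beauch\^ene, D., J. Li, and M. Li (2019): ``Ambiguous persuasion,'' \emph{Journal of Economic Theory}, 179, 312--365.

\bibitem[Cheng(2021)]{Cheng}
Cheng, X. (2021): ``A concavification approach to ambiguous persuasion,'' arXiv:2106.11270.

\bibitem[Daskalakis et~al.(2009)]{DGP}
Daskalakis, C., P. W. Goldberg, and C. H. Papadimitriou (2009): ``The complexity of computing a Nash equilibrium,'' \emph{SIAM Journal on Computing}, 39, 195--259.

\bibitem[Deligkas et~al.(2022)]{DFHM}
Deligkas, A., J. Fearnley, A. Hollender, and T. Melissourgos (2022): ``Pure-Circuit: Tight inapproximability for PPAD,'' arXiv:2209.15149.

\bibitem[Frick, Iijima, and Oyama(2026)]{FIO}
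Frick, M., R. Iijima, and D. Oyama (2026): ``Contagious ambiguity,'' arXiv preprint, August 2026.

\bibitem[Hoffman(1952)]{Hoffman}
Hoffman, A. J. (1952): ``On approximate solutions of systems of linear inequalities,'' \emph{Journal of Research of the National Bureau of Standards}, 49, 263--265.

\bibitem[Hoshino and Ui(2026)]{HU}
Hoshino, T., and T. Ui (2026): ``A unique potential maximizer need not be robust,'' arXiv:2612.40977.

\bibitem[Jakobsen(2015)]{Jakobsen}
Jakobsen, S. K. (2015): ``A numbers-on-foreheads game,'' arXiv:1502.02849.

\bibitem[Jakobsen et~al.(2015)]{JSC}
Jakobsen, S. K., T. B. S{\o}rensen, and V. Conitzer (2015): ``Timeability of extensive-form games,'' arXiv:1502.03430.

\bibitem[Kajii and Morris(1997)]{KM}
Kajii, A., and S. Morris (1997): ``The robustness of equilibria to incomplete information,'' \emph{Econometrica}, 65, 1283--1309.

\bibitem[Kajii and Ui(2005)]{KU}
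Kajii, A., and T. Ui (2005): ``Incomplete information games with multiple priors,'' \emph{Japanese Economic Review}, 56, 332--351.

\bibitem[Morris et~al.(2024)]{MOT}
Morris, S., D. Oyama, and S. Takahashi (2024): ``Implementation via information design in binary-action supermodular games,'' \emph{Econometrica}, 92, 775--813.

\bibitem[Morris and Ui(2005)]{MU}
Morris, S., and T. Ui (2005): ``Generalized potentials and robust sets of equilibria,'' \emph{Journal of Economic Theory}, 124, 45--78.

\bibitem[Oyama and Takahashi(2020)]{OT}
Oyama, D., and S. Takahashi (2020): ``Generalized belief operator and robustness in binary-action supermodular games,'' \emph{Econometrica}, 88, 693--726.

\bibitem[Rubinstein(1989)]{Rubinstein}
Rubinstein, A. (1989): ``The electronic mail game: Strategic behavior under `almost common knowledge','' \emph{American Economic Review}, 79, 385--391.

\bibitem[Takahashi(2020)]{Takahashi}
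Takahashi, S. (2020): ``Non-equivalence between all and canonical elaborations,'' \emph{Japanese Economic Review}, 71, 43--57.

\bibitem[Ui(2025)]{Ui}
Ui, T. (2025): ``Strategic ambiguity in global games,'' \emph{Games and Economic Behavior}, 149, 65--81.

\end{thebibliography}

\end{document}
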